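\documentclass[12pt]{report}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[chapter]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Hy}{\mathbf H}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\innp}[1]{\langle #1\rangle}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ort}{O}

\begin{document}

\title{Arithmetic hyperbolic manifolds with prescribed nontoral cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every closed flat $n$--manifold, $n\geq 2$, is the cross-section of two cusps of an arithmetic hyperbolic $(n+1)$--manifold whose remaining cusps are all tori. For orientable arithmetic manifolds, neither the second copy nor the tori can be dispensed with in general. The main tool is an equivariant hyperbolization of zonotopal tilings in constant curvature.
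\end{abstract}

\chapter{Introduction and main results}

\section{Geometric bounding questions}

Every closed flat manifold is a boundary, by a theorem of Hamrick and Royster \cite{HR}. Farrell and Zdravkovska \cite{FZ} conjectured a geometric reason for this: every flat $n$--manifold $F$ should be the cusp cross-section of a hyperbolic $(n+1)$--manifold with a single cusp. Long and Reid \cite{LR00} used the $\eta$--invariant to show that this fails when the hyperbolic manifold is required to be orientable.

The conjecture asks for two things, namely that $F$ appear and that nothing else does. The first is well understood. After work of Nimershiem \cite{Nim} for $n=3$, Long and Reid \cite{LR02} realized every $F$ in an arithmetic orbifold. McReynolds \cite{McR06} determined the flat metrics which arise in this way and proved that they are dense, and in \cite{McR09} he replaced the orbifold by a manifold. McCoy and Sell \cite{MS} identified the commensurability classes in which a given $F$ occurs.

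These results rest on subgroup separability, which controls one cusp of a finite cover and says nothing about the number or the topology of the others. Control of all cusps has come from explicit polytopes in low dimensions, as in the work of Kolpakov and Martelli \cite{KM} and of Chen and Rizzi \cite{CR} on $4$--manifolds. Our purpose is to control the topology of every cusp, in every dimension and for every holonomy group.

\section{Prescribing the nontoral cusps}

Throughout, $n\geq 2$, flat manifolds are closed, and hyperbolic manifolds in this chapter are complete, connected and of finite volume. We call a flat manifold \emph{rational} if, after rescaling, its translation lattice has rational inner products. These are the cusp shapes of arithmetic orbifolds. Every flat manifold carries rational metrics, and they are dense among its flat metrics \cite{LR02,McR06}.

\begin{thm}[Two cusp theorem]\label{T:Two}
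Let $F$ be a rational flat $n$--manifold. Then there exists an arithmetic hyperbolic $(n+1)$--manifold $W$ with two cusps whose cross-sections are similar to $F$, such that every other cusp cross-section is a torus. The two cusps are exchanged by an isometric involution of $W$. If $F$ is orientable, then so is $W$.
\end{thm}

For orientable arithmetic manifolds, Theorem \ref{T:Two} is sharp in two respects. The tori cannot be omitted, since in large dimensions no arithmetic hyperbolic orbifold has at most two cusps, by Stover \cite{Sto}. The second copy of $F$ cannot be omitted either, because of the Long--Reid obstruction (Example \ref{E:Eta}). A symmetry of $F$ does allow its removal.

\begin{thm}\label{T:One}
Let $F$ be a rational flat $n$--manifold with a fixed point free isometric involution. Then there exists an arithmetic hyperbolic $(n+1)$--manifold with one cusp cross-section similar to $F$ and all others tori. It is orientable if $F$ is orientable and the involution reverses orientation.
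\end{thm}

We do not settle the Farrell--Zdravkovska conjecture for nonorientable manifolds. Nor do we decide whether Theorem \ref{T:One} holds, nonorientably, without the involution.

\section{Hyperbolizing zonotopes}

We tile $F$ by zonotopes and replace each $k$--dimensional tile by a $(k+1)$--dimensional hyperbolic cell with the same faces and angles. The cell has two ends whose cross-section is the tile, and these ends assemble into two copies of $F$. The cells have further cusps, which assemble along the zones of the tiling and could inherit holonomy from $F$. We prevent this by producing them with high multiplicity and permuting the copies along each zone.

Replacing tiles by pieces of arithmetic manifolds is the idea of the strict hyperbolization of Charney and Davis \cite{CD}, who treat the cube. Assembling a cusp from tiles is the method of \cite{KM,CR}. The tilings are de Bruijn's \cite{dB}. The congruence argument of Chapter 3 goes back to Millson \cite{Mil}, and separability is used to embed hypersurfaces in \cite{KRS}. What we add is the construction of cells for arbitrary zonotopes, compatibly with a finite group, together with the control of their extra cusps.

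\chapter{Preliminaries}

Let $V$ be an $n$--dimensional $\Q$--vector space with a positive definite form, and let $G$ be a finite subgroup of $\Ort(V)$. Fix a finite $G$--invariant set $A\subset V\setminus\{0\}$ which spans $V$. For $J\subset A$, let $U_J$ be the span of $J$, let $\rank J=\dim U_J$, and let $\pr_J$ be the orthogonal projection of $V_\R$ onto $(U_J^\perp)_\R$. The letter $U$ always denotes one of the finitely many subspaces $U_J$.

\section{Arithmetic lattices and their cusps}

Let $\wh V$ be the orthogonal sum of $V$ and a plane with isotropic basis $e_\infty,e_0$, where $\innp{e_\infty,e_0}=-1$. Hyperbolic $(n+1)$--space $\Hy$ is the sheet of $\innp{x,x}=-1$ on which $\innp{x,e_\infty}<0$. Let $r$ be the reflection exchanging $e_\infty$ and $e_0$, and put $\wh G=G\times\innp r$. We let $r$ act trivially on $A$. Choose a $\wh G$--invariant lattice $L\subset \wh V$ on which the form is integral.

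For an odd prime $\ell$, let $\Gamma$ be the group of isometries of $L$ which preserve $\Hy$ and are trivial modulo $\ell$. No element of $\Gamma$ has a nontrivial root of unity as an eigenvalue. Hence $M=\Hy/\Gamma$ is a manifold whose cusp cross-sections are tori.

Let $\Hy_U$ be the set of points of $\Hy$ orthogonal to $U^\perp\subset V$, and let $\Gamma_U$ be the subgroup of $\Gamma$ fixing $U^\perp$ pointwise. Put $M_U=\Hy_U/\Gamma_U$. Then $M_0$ is the geodesic from $e_0$ to $e_\infty$, while for $U\neq0$ the group $\Gamma_U$ is an arithmetic lattice of simplest type. For $U\subset U'$ there is a proper totally geodesic immersion $M_U\to M_{U'}$. Its normal bundle is canonically trivial, with fiber $(U'\cap U^\perp)_\R$.

For each primitive, future pointing, isotropic $e\in L$, define the \emph{horoball}
\[ \mathcal B_e=\{x\in\Hy : -\innp{x,e}\leq\varepsilon\}. \]
Inner products in $L$ are integers. So as $\varepsilon\to0$, the distances between distinct horoballs tend to infinity uniformly. The same holds for the distances from $\mathcal B_e$ to the hyperplanes $u^\perp$ with $u\in L$ of bounded norm and $\innp{u,e}\neq0$. In particular we may assume that the horoballs are disjoint, and that $\Hy_U$ meets $\mathcal B_e$ only when $e\in\partial\Hy_U$. The numbers $\varepsilon$ and $\ell$ will be fixed in Chapter 3.

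If a space $X$ maps to $M_U$, its \emph{section} $S(X)$ is the preimage of the horospheres. For $z$ orthogonal to $e$, the unipotent isometry
\[ T_{e,z}(x)=x+\innp{x,z}e-\innp{x,e}z-\tfrac12\innp{z,z}\innp{x,e}e \]
translates $\partial \mathcal B_e$ by $\varepsilon z$. Suppose that $d\in S(M_U)$ lifts to $x\in\partial\mathcal B_e$ and that $z\in(U'\cap U^\perp)_\R$. We write $d+z$ for the image of $T_{e,z}(x)$ in $S(M_{U'})$. After the second factor is scaled by $\varepsilon$, the map $(d,z)\mapsto d+z$ is a local isometry. Moreover
\begin{equation}\label{E:Period}
d+(z+w)=d+z\qquad\text{for } w\in 2\ell L\cap U'\cap U^\perp,
\end{equation}
since then $T_{e,w}\in\Gamma_{U'}$.

\section{Zonotopes and their tilings}

For $p\in\Z^A$ put $\bar p=\sum_{v\in A}p(v)v$. The \emph{zonotope} of $J\subset A$ is $Z(J)=\sum_{v\in J}[0,v]$. The face on which a linear functional $y$ is largest is $Z(J')+\bar p$, where $J'=J\cap\ker y$ and $p$ is the indicator function of $\{v\in J:y(v)>0\}$. We denote this face by $(J',p)$, and call $J'$ its \emph{type} and $p$ its \emph{position}.

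Let $\Sigma$ be either $\Z$ or a set of $m$ real numbers. Put $\nu(s)=\lceil s\rceil$ in the first case and $\nu(s)=\#\{c\in\Sigma:c<s\}$ in the second. Consider the arrangement of hyperplanes
\[ \{y\in (U_J)_\R^* : y(v)=c\},\qquad v\in J,\ c\in\Sigma. \]
To each $y$ we attach the \emph{tile} $Z_y=Z(J_y)+\bar p_y$, with type and position
\[ J_y=\{v\in J:y(v)\in\Sigma\},\qquad p_y=(\nu(y(v)))_{v\in J}\in\Z^J\subset\Z^A. \]
A \emph{flat} is a nonempty intersection $E$ of these hyperplanes, the whole space included. We put $J_E=\bigcap_{y\in E}J_y$, and call the set of tiles $Z_y$ with $y\in E$ the \emph{zone} of $E$.

\begin{lemma}\label{L:Tiling}
Let $\Omega=(U_J)_\R$ if $\Sigma=\Z$, and $\Omega=mZ(J)$ otherwise.
\begin{description}
\item[(a)] The tiles form a polyhedral subdivision $\mathcal T(J,\Sigma)$ of $\Omega$, dual to the arrangement. The face $(J',q)$ of a tile with position $p$ is a tile with type $J'$ and position $p+q$.
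\item[(b)] The map $E\mapsto J_E$ is a bijection from the flats through $y$ to the types of faces of $Z(J_y)$.
\item[(c)] The map $\pr_{J_E}$ carries the zone of $E$, preserving incidence, onto a polyhedral subdivision of $\pr_{J_E}\Omega$.
\end{description}
\end{lemma}

\begin{proof}
Let $\varphi$ be a convex piecewise linear function with left derivative $\nu$. Then $Z_y$ is the subdifferential at $y$ of $\sum_{v\in J}\varphi(y(v))$. By Legendre duality, these subdifferentials subdivide the domain $\Omega$ of the conjugate function, dually to the regions of linearity. The faces of $Z_y$ are the tiles $Z_{y'}$ with $y'$ near $y$. This gives (a) and (b). For (c), apply the same argument to the restriction of the function to $E$.
\end{proof}

The tiling $\mathcal T(J,\Z)$ is periodic. Indeed, if $y$ is integral on $J$, then translation by $\lambda=\sum_{v\in J}y(v)v$ preserves types and adds $\hat\lambda=(y(v))_{v\in J}$ to positions. As $y(\lambda)>0$ for $y\neq0$, these vectors $\lambda$ form a lattice $\Lambda_J\subset U_J$, and $\lambda$ determines $\hat\lambda$. The lattice $\Lambda_J$ acts simply transitively on the tiles of type $J$. It has finitely many orbits of flats, and the stabilizer of a flat $E$ acts on $\pr_{J_E}\Omega$ as a lattice of translations.

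\chapter{Separable subgroups and an embedding theorem}

A \emph{wall} is a $\Gamma$--translate of a hyperplane $\Hy_U$ with $\dim U=n-1$. A \emph{polyhedron} is an intersection of walls and of closed half-spaces bounded by walls. Since $A$ spans $V$, every $\Hy_U$ is an intersection of walls.

By a \emph{complex over $M_U$} we mean a space $X$, with a proper locally injective map to $M_U$, obtained by gluing finitely many hyperbolic manifolds with boundary along faces. These pieces may have various dimensions. We require that the universal cover of each develop isometrically onto a polyhedron in $\Hy_U$. Finite covers are allowed to be disconnected.

\begin{thm}[Embedding theorem]\label{T:Embed}
For suitable $\varepsilon$ and $\ell$ the following holds for every $U\neq0$. Let $X$ be a complex over $M_U$, and suppose that $S(X)\to S(M_U)$ extends to a finite covering $\wh S\to S(M_U)$ with $S(X)\subset\wh S$. Then $X$ embeds in a finite cover $M'$ of $M_U$, with $\wh S\subset S(M')$. If a subgroup of $\wh G$ preserving $U$ acts compatibly on $X$ and $\wh S$, then the action may be assumed to extend to $M'$.
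\end{thm}

The choice of $\varepsilon$ and $\ell$ depends only on $L$ and the subspaces $U_J$, so it is unaffected when $A$ is rescaled. We require two known results. The first is due to Bergeron, Haglund and Wise \cite{BHW}.

\begin{thm}\label{T:BHW}
Geometrically finite subgroups of an arithmetic hyperbolic lattice of simplest type are separable.
\end{thm}

The second is the local to global principle for quasigeodesics \cite[Ch.~3, Thm.~1.4]{CDP}.

\begin{thm}\label{T:Local}
For every $\mu\geq1$ there exist $R_0,\mu',c'$ such that a unit speed path in $\Hy$ which is $\mu$--bilipschitz on all intervals of length at most $R_0$ is a $(\mu',c')$--quasigeodesic.
\end{thm}

\section{Walls at deep level}

All balls below are closed.

\begin{lemma}\label{L:Star}
Given $R>0$, we can choose $\varepsilon$ and $\ell$ so that every ball $B(x,R)$ not contained in a horoball lies in a ball $B(o,\rho)$ with the following properties.
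\begin{description}
\item[(a)] Every wall or horoball meeting $B(o,\rho)$ contains $o$.
\item[(b)] If $\mathcal B_e$ meets $B(o,\rho)$, then all of these walls pass through $e$.
\item[(c)] These walls form an arrangement isometric to a family of the hyperplanes $\Hy_U$.
\end{description}
\end{lemma}

\begin{proof}
Let $u_1,\dots,u_b\in L\cap V$ be normals to the hyperplanes $\Hy_U$. Every wall has a normal $u_i'=\gamma u_i$ with $\gamma\in\Gamma$, and $u_i'\equiv u_i$ modulo $\ell L$. Fix a radius $R^*$, to be specified. Choose $\varepsilon$ so small that a ball of radius $R^*$ which meets $\mathcal B_e$ meets no other horoball, and meets only walls through $e$.

Consider the walls meeting $B(x,R^*)$. The inner products of their normals are bounded in terms of $R^*$, and are congruent modulo $\ell$ to those of the $u_i$. For large $\ell$ they are therefore equal to those of the $u_i$. Let $\sum a_iu_i=0$ be one of the finitely many primitive integral relations of minimal support, or the relation $u_i-u_i=0$. The corresponding vector $w=\sum a_iu_i'$ is isotropic and lies in $\ell L$, and $|\innp{w,x}|$ is bounded in terms of $R^*$. If $w\neq0$, then $|\innp{w,x}|\geq\ell\varepsilon \exp(-R)$, because $B(x,R)$ lies in no horoball. So $w=0$ for large $\ell$. Thus at most $b$ walls meet $B(x,R^*)$, and $u_i\mapsto u_i'$ is an isometry of their spans. This gives (c).

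It follows that there is a constant $a$, independent of $R^*$, such that for $s\leq R^*$ the walls meeting $B(x,s)$ have a common point within $s+a$ of $x$. If $\mathcal B_e$ also meets $B(x,s)$, move this point towards $e$ until it lies in $\mathcal B_e$. In either case, the walls and horoballs meeting $B(x,s)$ have a common point within $f(s)=3s+2a$ of $x$.

Put $s_0=R$, $s_{i+1}=2f(s_i)+R$ and $R^*=s_{b+2}$. For some $i\leq b+1$, the balls $B(x,s_i)$ and $B(x,s_{i+1})$ meet the same walls and horoballs. Let $o$ be a common point of these within $f(s_i)$ of $x$, and let $\rho=f(s_i)+R$.
\end{proof}

\section{The proof of Theorem \ref{T:Embed}}

\begin{proof}[Proof of Theorem \ref{T:Embed}]
We first choose the constants. Let $\sigma,\sigma'$ be convex cones with apex $o$, cut out by an arrangement as in Lemma \ref{L:Star} (c). The number $\sinh d(x,\sigma)$ is the Euclidean distance from the projection of $x$ in $o^\perp$ to the tangent cone of $\sigma$. There are finitely many pairs of tangent cones up to isometry. Hence there is a constant $c\geq1$ with
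\begin{equation}\label{E:Cones}
d(x,\sigma\cap\sigma')\leq c\, d(x,\sigma')\qquad\text{for all }x\in\sigma.
\end{equation}
This also holds when $\sigma'$ is a horoball $\mathcal B_e$ and the walls defining $\sigma$ pass through $e$, since the ray from $x$ to $e$ stays in $\sigma$. Apply Theorem \ref{T:Local} with $\mu=2c+1$, take $R>\max(R_0,\mu'c')$, and obtain $\varepsilon$ and $\ell$ from Lemma \ref{L:Star}.

The part of $X$ over the horoballs is $S(X)\times[0,\infty)$. Enlarge it to the union of cusps $\wh S\times[0,\infty)$, and call the result $\wh X$. The map $\wh X\to M_U$ is still proper and locally injective. Assume for now that $\wh X$ is connected. Let $\wt X$ be its universal cover, with the path metric, and let $f\colon\wt X\to\Hy_U$ be the developing map. The space $\wt X$ is a locally finite union of \emph{sheets}, each mapped isometrically onto a polyhedron or a horoball of $\Hy_U$.

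We assert that $d(\tilde x,\tilde y)\leq\mu\, d(x,y)$ whenever $d(\tilde x,\tilde y)\leq R$, where $x=f(\tilde x)$ and $y=f(\tilde y)$. This is clear if $B(x,R)$ lies in a horoball. Otherwise take $B(o,\rho)$ from Lemma \ref{L:Star}. The image of any sheet meeting $f^{-1}(B(o,\rho))$ contains $o$, and agrees in this ball with a cone or a horoball. Since $f$ is locally injective, a path has at most one lift with a given initial point. So two sheets which share a point over the ball share the lift of the segment from that point to $o$. Following a geodesic from $\tilde x$ to $\tilde y$, we find that $\tilde x$ and $\tilde y$ lie in sheets containing the same lift of $o$.

Let $\sigma\ni x$ and $\sigma'\ni y$ be the corresponding cones or horoballs. If both are horoballs, the sheets coincide. Otherwise we may assume that $\sigma$ is a cone. The point $z$ of $\sigma\cap\sigma'$ nearest to $x$ lies in $B(o,\rho)$, and the two sheets contain the same lift of $[o,z]$. By (\ref{E:Cones}),
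\[ d(\tilde x,\tilde y)\leq d(x,z)+d(z,y)\leq(2c+1)\,d(x,y), \]
as asserted.

By Theorem \ref{T:Local}, $f$ takes geodesics to $(\mu',c')$--quasigeodesics. As $R>\mu'c'$, the map $f$ is injective, and its image is quasiconvex. Therefore $K=\pi_1(\wh X)$ is a subgroup of $\Gamma_U$ and $\wh X$ embeds in $\Hy_U/K$. The convex core of $\Hy_U/K$ lies in a bounded neighborhood of $\wh X$, which is the union of a compact set and finitely many cusps of full rank. So $K$ is geometrically finite \cite{Bow}.

By Theorem \ref{T:BHW} and Scott's criterion \cite{Sco}, there is a finite index subgroup $\Delta$ of $\Gamma_U$, containing $K$, such that the part of $\wh X$ outside the open horoballs embeds in $M'=\Hy_U/\Delta$. Each cusp of $\wh X$ covers a cusp of $M'$, and $\wh S$ embeds. Hence all of $\wh X$ embeds.

Suppose that $\Theta<\wh G$ acts. The lifts of this action form a subgroup $\wt K$ of $\Gamma_U\Theta$ with $\wt K/K=\Theta$. After replacing $\Delta$ by the intersection of its finitely many $\wt K$--conjugates, $\Theta$ acts on $M'$. If $\wh X$ is disconnected, treat one component from each orbit together with its stabilizer, and transport the result by $\Theta$.
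\end{proof}

\chapter{Hyperbolic cells for zonotopes}

Fix $\varepsilon$ and $\ell$ as in Theorem \ref{T:Embed}. After multiplying $A$ by a positive integer, we assume that
\begin{equation}\label{E:Integral}
\pr_J(v)\in2\ell L\qquad\text{for all }v\in A,\ J\subset A.
\end{equation}

\section{Cell systems}

A \emph{cell system of rank $k$} for $A$ assigns a \emph{cell} $C_J$ to every $J\subset A$ of rank at most $k$. The cell is a possibly disconnected hyperbolic manifold of dimension $\rank J+1$ with convex polyhedral boundary, equipped with a proper isometric immersion into $M_{U_J}$. We require that $C_\emptyset=M_0$, and ask for the following structure.

\begin{description}
\item[(C1)] Each face $(J',p)$ of $Z(J)$ determines an embedding $C_{J'}\to C_J$ lying over $M_{U_{J'}}\to M_{U_J}$. These embeddings compose as the faces do, and $C_J$ is the disjoint union of the interiors of their images. Along the interior of each image, the cone of inward normal vectors of $C_J$ is the same cone in $(U_{J'}^\perp)_\R$ as that of $Z(J)$ along $(J',p)$.
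\item[(C2)] The group $\wh G$ acts on $\bigsqcup_JC_J$ with $gC_J=C_{gJ}$, compatibly with the immersions and the face embeddings.
\item[(C3)] Let $D_J$ be the union of the components of $S(C_J)$ without boundary. The action of $\wh G$ on $\bigsqcup_JD_J$ extends to $\Z^A\rtimes\wh G$, with $\Z^A$ acting on each $D_J$ by deck transformations over $M_{U_J}$. There are $\wh G$--equivariant identifications
\[ S(C_J)=\bigsqcup_{J'}D_{J'}\times\pr_{J'}Z(J), \]
where $J'$ runs over the types of faces of $Z(J)$. In these coordinates the immersion is $(d,z)\mapsto d+z$, and the embedding of a face with position $p$ is
\begin{equation}\label{E:Twist}
(d,z)\longmapsto(p\cdot d,\ z+\pr_{J'}\bar p).
\end{equation}
\end{description}

The geodesic $M_0$ is a cell system of rank $0$. Here $D_\emptyset=\{\infty,0\}$ consists of two points, exchanged by $r$ and fixed by $\Z^A\rtimes G$. Thus the term $J'=\emptyset$ in (C3) consists of two copies of $Z(J)$.

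Let $\mathcal K$ be a subcomplex of $\mathcal T(J,\Sigma)$ whose types all have cells. We define $h(\mathcal K)$ by taking one cell for each tile and gluing by the face embeddings.

\begin{lemma}\label{L:Glue}
\begin{description}
\item[(a)] The map $h(\mathcal K)\to M_{U_J}$ is locally injective. It is a local isometry at points of the cells of tiles interior to $\mathcal K$, away from the cells of the boundary of $\mathcal K$.
\item[(b)] Applying (\ref{E:Twist}) to each cell, with $p$ the position of its tile, identifies $S(h(\mathcal K))$ with
\[ \bigsqcup_E D_{J_E}\times\pr_{J_E}(\mathcal K_E). \]
Here $E$ runs over the flats, and $\mathcal K_E$ is the union of the tiles of $\mathcal K$ in the zone of $E$. The map to $M_{U_J}$ is again $(d,z)\mapsto d+z$.
\end{description}
\end{lemma}

\begin{proof}
By (C1), a neighborhood of an interior point of a cell is obtained from that cell by exponentiating the normal cones of the tiles containing its tile. These cones form a fan, which is complete when the interior of the tile is interior to $\mathcal K$. This proves (a).

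By Lemma \ref{L:Tiling} (b), the terms in (C3) for the tile $Z_y$ correspond to the flats through $y$. The maps (\ref{E:Twist}) respect the gluings because positions add, and Lemma \ref{L:Tiling} (c) shows that they give the stated identification. The last assertion follows from (\ref{E:Period}) and (\ref{E:Integral}).
\end{proof}

\section{Raising the rank}

\begin{prop}\label{P:Extend}
For $1\leq k\leq n$, every cell system of rank $k-1$ extends to one of rank $k$. Moreover, for $J$ of rank $k$ there are finite covers $M'_J$ of $M_{U_J}$ with $D_J\subset S(M'_J)$, and $\wh G$ acts compatibly on $\bigsqcup_J M'_J$.
\end{prop}

\begin{proof}
We construct the cells of rank $k$ by induction on $|J|$, one $G$--orbit at a time, and let $\Z^A$ act trivially on the new spaces $D_J$. Write $U=U_J$, and let $\Theta$ be the stabilizer of $J$ in $\wh G$.

Let $\mathcal K$ be obtained from $\mathcal T(J,\Z)$ by removing the open tiles of type $J$. The remaining types are proper subsets of $J$, so
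\[ X=h(\mathcal K)/\Lambda_J \]
is defined. Each cell is complete and locally convex, and its facets lie in walls, so its components develop onto polyhedra. By Lemma \ref{L:Glue} (a), $X$ is a complex over $M_U$. By Lemma \ref{L:Glue} (b), its section is contained in
\[ \wh S=\Big(\bigsqcup_{J_E\neq J}D_{J_E}\times\pr_{J_E}U_\R\Big)\Big/\Lambda_J, \]
where $\lambda\in\Lambda_J$ permutes the flats and acts by (\ref{E:Twist}) with $p=\hat\lambda$. This is a closed manifold, and $(d,z)\mapsto d+z$ makes it a finite cover of a union of components of $S(M_U)$. As usual we count this as a finite covering of $S(M_U)$, of degree zero over the other components. The group $\Theta$ acts on $X$ and $\wh S$. By Theorem \ref{T:Embed}, $X$ embeds $\Theta$--equivariantly in a finite cover $M'_J$ of $M_U$ with $\wh S\subset S(M'_J)$.

Define $C_J$ to be the completion of $M'_J\setminus X$ in its path metric. Along the interior of the cell of a tile $\tau$, the directions in $M'_J$ not belonging to $X$ form the open normal cones of the removed tiles containing $\tau$. The removed tiles form one free $\Lambda_J$--orbit. So the pairs consisting of a tile of $\mathcal K$ and a removed tile containing it correspond, modulo $\Lambda_J$, to the proper faces of $Z(J)$. Thus the completion has one copy of $C_{J'}$ for each proper face $(J',p)$, with the correct normal cone. This is (C1).

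The section of $C_J$ has two parts. The first is the completion of $\wh S\setminus S(X)$. It consists of the holes $D_{J'}\times\pr_{J'}Z(J)$, one for each type $J'\neq J$ of face of the tile $Z_0=Z(J)$. This tile has position $0$, so its faces are attached by (\ref{E:Twist}). The second part is $D_J=S(M'_J)\setminus\wh S$. This is (C3). Transporting $C_J$ and $M'_J$ along the orbit of $J$ gives (C2).
\end{proof}

\section{Coloring the extra cusps}

Let $\Phi_N=(\Z/N\Z)^A$, on which $\Z^A$ acts by translation and $\wh G$ by permuting coordinates. A cell system is \emph{$N$--colored up to rank $j$} if there is a locally constant, $(\Z^A\rtimes\wh G)$--equivariant map
\[ \bigsqcup_{1\leq\rank J\leq j}D_J\longrightarrow\Phi_N. \]
To obtain a coloring we need many copies of each cusp. The next lemma says how many.

\begin{lemma}\label{L:Burnside}
For every $N$ there exist an integer $\kappa=\kappa(N)>0$ and finite $G$--sets $P,P'$ with
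\[ \{1,\dots,\kappa\}\sqcup(\Phi_N\times P')\cong\Phi_N\times P \]
as $G$--sets, where $G$ acts trivially on $\{1,\dots,\kappa\}$.
\end{lemma}

\begin{proof}
The Burnside ring of $G$ is free abelian of finite rank, and its elements are determined by their numbers of fixed points under the subgroups of $G$. Every subgroup fixes $0\in\Phi_N$. So multiplication by $\Phi_N$ is injective, and its image has finite index. Hence some positive integer $\kappa$ equals $\Phi_N(P-P')$.
\end{proof}

Below we identify $mA$ with $A$ as a $G$--set.

\begin{prop}\label{P:Color}
Let $m=n!\,\kappa(N)$ and $1\leq k\leq n$. If $A$ has a cell system of rank $k-1$ which is $mN$--colored up to rank $k-1$, then $mA$ has a cell system of rank $k$ which is $N$--colored up to rank $k$.
\end{prop}

\begin{proof}
Extend the given system to rank $k$ by Proposition \ref{P:Extend}. Let $\Sigma=\{c_1,\dots,c_m\}$ be linearly independent over $\Q$. Since $\mathcal T(J,\Sigma)$ subdivides $mZ(J)$, we can define new cells by
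\[ C^*_J=h(\mathcal T(J,\Sigma)). \]
If $y_0$ determines the face $(J',q)$ of $mZ(J)$, then the tiles in this face are the $Z_{y+ty_0}$ with $t$ large. They form a copy of $\mathcal T(J',\Sigma)$ with positions shifted by $mq$. This defines the face embeddings. The normal cones of the small tiles fill out those of $mZ(J)$, so (C1) holds, and (C2) is clear.

A flat of the arrangement for $J$ is the same thing as a type $J'$ of face of $Z(J)$ together with a vertex of the arrangement for $J'$. So Lemma \ref{L:Glue} (b) gives (C3), with
\begin{equation}\label{E:NewD}
D^*_{J}=\bigsqcup_{y}D_{J_y}.
\end{equation}
Here $y$ runs over the vertices of the arrangement for $J$, and $q\in\Z^A$ acts on each term as $mq$ did before. In ranks below $k$, compose the old coloring with the map $\Phi_{mN}\to\Phi_N$ given in each coordinate by $t\mapsto\lfloor t/m\rfloor$. This map commutes with $\wh G$, and turns translation by $mq$ into translation by $q$. So the new system is $N$--colored up to rank $k-1$.

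Now let $J$ have rank $k$. A vertex $y$ solves $k$ independent equations of the form $y(v)=c_j$. Hence $y=\sum_jc_jy_j$ with unique rational functionals $y_j$, and its \emph{support} $\{j:y_j\neq0\}$ has between $1$ and $k$ elements. By linear independence, $y(v)=c_j$ if and only if $y_i(v)=\delta_{ij}$ for all $i$. Consequently, permuting the indices $j$ permutes the vertices, preserves their types, and commutes with $G$. The action of $G$ preserves supports. The number of supports of size $s\leq n$ is
\[ \binom ms=\frac ms\binom{m-1}{s-1}, \]
which is a multiple of $\kappa$. It follows from (\ref{E:NewD}) that, equivariantly in $J$,
\[ D_J^*\cong\{1,\dots,\kappa\}\times D_J',\qquad D'_J=\bigsqcup_{y\in Y_J}D_{J_y}, \]
for a $G$--invariant family of sets $Y_J$ of vertices.

The manifold $M''_J=\bigsqcup_{y\in Y_J}M'_{J_y}$ is a finite cover of $M_{U_J}$, and its section has the form $D'_J\sqcup D''_J$. Enlarge $C_J^*$ by the disjoint union with $\Phi_N\times P'\times M''_J$. These components have no boundary, so (C1) and (C2) persist. By Lemma \ref{L:Burnside}, $D_J^*$ becomes
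\[ \Phi_N\times\big((P\times D'_J)\sqcup(P'\times D''_J)\big). \]
In a system of rank $k$, formula (\ref{E:Twist}) applies to this space only with $p=0$. We may therefore redefine the action of $\Z^A$ on it to be translation in the first factor. Projection to that factor is the required coloring.
\end{proof}

\chapter{Cusps of arithmetic hyperbolic manifolds}

By the Bieberbach theorems, a rational flat manifold is similar to $V_\R/\pi$, for some $V$ and some torsion free cocompact lattice $\pi$ in the isometry group of $V_\R$ with $\pi<V\rtimes\Ort(V)$. We take $G$ to be its holonomy group. Both main theorems follow from the next proposition.

\begin{prop}\label{P:Cover}
Let $\Lambda$ be a finite index subgroup of the translation lattice of $\pi$. After conjugating $\pi$ by a rational dilation, there exist a covering $\wt W\to M$ and an action of $\pi\times\innp r$ on $\wt W$, lying over the action of $\wh G$ on $M$, with the following properties.
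\begin{description}
\item[(a)] $\wt W/\Lambda$ is a finite cover of $M$.
\item[(b)] If $\gamma\in\pi$ is nontrivial, then neither $(\gamma,1)$ nor $(\gamma,r)$ has a fixed point.
\item[(c)] $S(\wt W)$ contains $\{\infty,0\}\times V_\R$, with $r$ acting on the first factor and $\pi$ on the second. These two components lie in the same component of $\wt W$.
\item[(d)] The stabilizer of every other component of $S(\wt W)$ lies in $\Lambda\times\innp r$.
\end{description}
\end{prop}

\begin{proof}
Choose $A$ satisfying (\ref{E:Integral}). After a dilation, $\pi<\Lambda_A\rtimes G$. Choose $N$ with $Nv\in\Lambda$ for all $v\in A$. All of these conditions persist when $A$ and $\pi$ are dilated by the same positive integer.

Put $N_{n-1}=N$, and for $k=n-1,\dots,1$ define
\[ m_k=n!\,\kappa(N_k),\qquad N_{k-1}=m_kN_k. \]
The system of rank $0$ is vacuously $N_0$--colored. Apply Proposition \ref{P:Color} for $k=1,\dots,n-1$, and then Proposition \ref{P:Extend} for $k=n$. After dilating $A$ and $\pi$ by $m_1\cdots m_{n-1}$, we have a cell system of rank $n$ for $A$ which is $N$--colored up to rank $n-1$. Set
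\[ \wt W=h(\mathcal T(A,\Z)). \]
An element $\gamma=(\lambda,g)$ of $\Lambda_A\rtimes G$ sends the tile of type $J$ and position $p$ to the tile of type $gJ$ and position $\hat\lambda+gp$. We let it act on the corresponding cells by $g\colon C_J\to C_{gJ}$, and we let $r$ act on each cell.

By Lemma \ref{L:Glue} (a), the map $\wt W/\Lambda\to M$ is a local isometry. It is proper because there are finitely many cells, and this gives (a). If $(\gamma,1)$ or $(\gamma,r)$ fixes a point, then $\gamma$ preserves the tile whose cell has that point in its interior. As $\pi$ acts freely on $V_\R$, we get $\gamma=1$, which is (b).

By Lemma \ref{L:Glue} (b),
\[ S(\wt W)=\bigsqcup_E D_{J_E}\times\pr_{J_E}V_\R, \]
and $(\gamma,r^i)$ acts on the first coordinate by $d\mapsto\hat\lambda\cdot gr^id$. The flat $E=V_\R^*$ contributes $\{\infty,0\}\times V_\R$. The cell of any vertex is a geodesic meeting both of these components, and (c) follows.

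Suppose that $(\gamma,r^i)$ preserves a component belonging to another flat $E$. If $E$ is a point, then $\gamma$ preserves a tile, so $\gamma=1$. Otherwise $1\leq\rank J_E\leq n-1$, and the component has a color, represented by some $p\in\Z^A$. Equivariance of the coloring gives
\[ p\equiv\hat\lambda+gp\pmod N. \]
Applying $p\mapsto\bar p$, we find that $\gamma(\bar p)-\bar p$ is an integral combination of the vectors $Nv$, and so lies in $\Lambda$. Thus $\gamma$ agrees at the point $\bar p$ with a translation in $\Lambda$. Since $\pi$ acts freely, $\gamma\in\Lambda$. This proves (d).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Two}]
Write $F=V_\R/\pi$, and apply Proposition \ref{P:Cover} with $\Lambda$ the full translation lattice. By (a) and (b), $\wt W/\pi$ is a complete hyperbolic manifold of finite volume. Let $W$ be the component containing the image of $\{\infty,0\}\times V_\R$. Its fundamental group is a finite index subgroup of $\Gamma G$, so $W$ is arithmetic. By (c), it has two cusps with cross-section similar to $F$, and $r$ exchanges them.

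By (d), every other component of $S(\wt W)$ has the same stabilizer in $\pi$ as in $\Lambda$. So every other cusp cross-section of $W$ is a cusp cross-section of $\wt W/\Lambda$. It finitely covers a cusp cross-section of $M$, and hence is a torus. Finally, elements of $\Gamma$ have determinant $1$, so $W$ is orientable when $G$ preserves orientation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:One}]
The quotient of $F$ by the involution is a rational flat manifold $V_\R/\pi$. Thus $F=V_\R/\pi_0$, where $\pi_0$ is the kernel of an epimorphism $\chi\colon\pi\to\innp r$. Apply Proposition \ref{P:Cover} to $\pi$, with $\Lambda$ the translation lattice of $\pi_0$, and let $\gamma\in\pi$ act on $\wt W$ as $(\gamma,\chi(\gamma))$. This action is free by (b), and the components of the quotient are arithmetic as before.

The quotient of $\{\infty,0\}\times V_\R$ is a single copy of $F$. By (d), the stabilizer of any other component of $S(\wt W)$ lies in $\Lambda$, where $\chi$ is trivial. So the other cusp cross-sections are tori. Under the last hypothesis of the theorem, $\gamma$ and $\chi(\gamma)$ have the same determinant, and the quotient is orientable.
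\end{proof}

\chapter{Examples and low dimensional considerations}

\begin{exa}
For $J=\{v\}$, the complex $X$ of Proposition \ref{P:Extend} is a single geodesic. The cell $C_J$ is a cusped surface cut open along a geodesic joining two of its cusps. For independent $v,w$ and $J=\{v,w,v+w\}$, the tiling $\mathcal T(J,\Z)$ consists of hexagons. Here $X$ is a theta graph with each edge replaced by such a surface, and $C_J$ is the complement of $X$ in an arithmetic $3$--manifold.
\end{exa}

\begin{exa}\label{E:Odd}
Theorem \ref{T:One} applies to $F'\times S^1$ for every flat manifold $F'$, and to the orientation double cover of every nonorientable flat manifold. It also applies when $F=T/G$, with $T$ a torus and $G$ the holonomy group, if $|G|$ is odd and $b_1(F)>0$. In that case some translation $\tau$ of $T$ of order two commutes with $G$. Every element of prime order in $G\times\innp\tau$ lies in one of the two factors, so this group acts freely on $T$.
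\end{exa}

\begin{exa}\label{E:Eta}
Let $F$ be the flat $3$--manifold with holonomy of order three. Its $\eta$--invariant is $\pm2/3$ \cite{LR00}, while a flat $3$--torus has $\eta=0$. The argument of \cite{LR00} shows that the $\eta$--invariants of the cusp cross-sections of an orientable hyperbolic $4$--manifold have an integer sum. So $F$ is never the only nontoral cusp cross-section of such a manifold. By Theorem \ref{T:Two}, two copies of $F$ can be the only ones. By Example \ref{E:Odd}, $F$ is the only nontoral cusp cross-section of a nonorientable arithmetic $4$--manifold.
\end{exa}

\begin{thebibliography}{99}

\bibitem{BHW} N. Bergeron, F. Haglund and D. T. Wise, Hyperplane sections in arithmetic hyperbolic manifolds, \emph{J. London Math. Soc.} 83 (2011).

\bibitem{Bow} B. H. Bowditch, Geometrical finiteness for hyperbolic groups, \emph{J. Funct. Anal.} 113 (1993).

\bibitem{dB} N. G. de Bruijn, Dualization of multigrids, \emph{J. Physique} 47 (1986), Colloque C3.

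\bibitem{CD} R. Charney and M. W. Davis, Strict hyperbolization, \emph{Topology} 34 (1995).

\bibitem{CR} J. G. Chen and E. Rizzi, Cusp-transitive 4-manifolds with every cusp section, arXiv:2408.05080.

\bibitem{CDP} M. Coornaert, T. Delzant and A. Papadopoulos, \emph{G\'eom\'etrie et th\'eorie des groupes}, Lecture Notes in Math. 1441, Springer, 1990.

\bibitem{FZ} F. T. Farrell and S. Zdravkovska, Do almost flat manifolds bound?, \emph{Michigan Math. J.} 30 (1983).

\bibitem{HR} G. C. Hamrick and D. C. Royster, Flat Riemannian manifolds are boundaries, \emph{Invent. Math.} 66 (1982).

\bibitem{KM} A. Kolpakov and B. Martelli, Hyperbolic four-manifolds with one cusp, \emph{Geom. Funct. Anal.} 23 (2013).

\bibitem{KRS} A. Kolpakov, A. W. Reid and L. Slavich, Embedding arithmetic hyperbolic manifolds, \emph{Math. Res. Lett.} 25 (2018).

\bibitem{LR00} D. D. Long and A. W. Reid, On the geometric boundaries of hyperbolic 4-manifolds, \emph{Geom. Topol.} 4 (2000).

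\bibitem{LR02} D. D. Long and A. W. Reid, All flat manifolds are cusps of hyperbolic orbifolds, \emph{Algebr. Geom. Topol.} 2 (2002).

\bibitem{MS} D. McCoy and C. Sell, Cusp types of arithmetic hyperbolic manifolds, arXiv:2410.10707.

\bibitem{McR06} D. B. McReynolds, \emph{Cusps of arithmetic orbifolds}, thesis, arXiv:math/0606571.

\bibitem{McR09} D. B. McReynolds, Controlling manifold covers of orbifolds, \emph{Math. Res. Lett.} 16 (2009).

\bibitem{Mil} J. J. Millson, On the first Betti number of a constant negatively curved manifold, \emph{Ann. of Math.} 104 (1976).

\bibitem{Nim} B. E. Nimershiem, All flat three-manifolds appear as cusps of hyperbolic four-manifolds, \emph{Topology Appl.} 90 (1998).

\bibitem{Sco} P. Scott, Subgroups of surface groups are almost geometric, \emph{J. London Math. Soc.} 17 (1978).

\bibitem{Sto} M. Stover, On the number of ends of rank one locally symmetric spaces, \emph{Geom. Topol.} 17 (2013).

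\end{thebibliography}

\end{document}
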